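\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\usepackage[british]{babel}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sp}{\mathcal S}
\newcommand{\mS}{\mathsf S}
\newcommand{\mT}{\mathsf T}
\newcommand{\mR}{\mathsf R}
\newcommand{\mI}{\mathsf{Id}}
\newcommand{\bT}{\mathbb T}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\sSet}{\mathbf{SSet}}
\newcommand{\Alg}{\mathbf{Alg}_\infty}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
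\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{const}{Construction}

\begin{document}

\title{Monads, theories and coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be any combinatorial model category. We compare ordinary monads on $\E$ with homotopy coherent monads on the $\infty$-category $\E_\infty$ that it presents. Call an accessible monad on $\E$ \emph{homotopical} if its algebras are fibrant and it preserves weak equivalences between cofibrant objects. We show that inverting the weak equivalences of homotopical monads yields exactly the $\infty$-category of accessible monads on $\E_\infty$.

This rests on a general coherence theorem. If a homotopical monad is cofibrant, in an elementary sense modelled on Grothendieck's coherators, then its strict algebras carry a transferred model structure, and this presents its homotopy coherent algebras. No enrichment, monoidal structure or properness is assumed, and the monad need not preserve geometric realisations or cofibrant objects.

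Both results hold relative to a given set of arities. It follows that the monad--theory correspondence of Bourke and Garner presents the $\infty$-categorical one of Henry and Meadows.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic structure whose laws hold only up to coherent homotopy can be described in two ways. One may name the coherences and treat them as further operations, so that weak structure becomes strict structure of a more elaborate kind. This is how monoidal categories, $A_\infty$-spaces and Grothendieck's weak $\omega$-groupoids are defined. Or one may pass to an $\infty$-category, where all laws are weak from the outset, and do universal algebra there. Each approach now has a general theory of monads and their presentations. For the first, Bourke and Garner~\cite{BG} identify the theories with given arities with the \emph{nervous} monads, and show that these are the monads presentable by operations and equations. For the second, Henry and Meadows~\cite{HM} establish the corresponding monad--theory equivalence over a presentable $\infty$-category.

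The two approaches are known to agree for several special kinds of structure. For operads this goes back to Boardman and Vogt~\cite{BV}, and now holds over very general monoidal bases~\cite{BeMo,PS}. For finite product theories in simplicial sets it is the rigidification theorem of Badzioch and Bergner~\cite{Bad,Ber}, while the homotopy theory of the theories themselves is due to Rezk~\cite{Rezk}. In dimension two, the pseudoalgebras of a flexible $2$-monad can be made strict~\cite{BKP}, and the flexible $2$-monads are the cofibrant objects of a model structure of Lack~\cite{Lack}.

These results rely either on low dimension or on the operations having discrete arities, which makes the monad compatible with geometric realisation. Neither is available for the general arities that nervous monads were designed to handle, and here less is known. Rosick\'y~\cite{Ros} asked how far rigidification extends from finite products to finite limits, and gave partial answers. Shulman~\cite{Shu} showed that even a finitary $2$-monad on a locally finitely presentable $2$-category may have pseudoalgebras that cannot be made strict.

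The purpose of this paper is to show that the two approaches agree for all arities and over every combinatorial model category $\E$. The comparison is made by two constructions.

\begin{const}\label{const:1}
Given a monad $\mT$ on $\E$, we \emph{weaken} it to a monad $\mS\to\mT$, starting from the identity monad. Suppose that $a$ is an arity, that $K\to L$ is a generating cofibration, and that $K\to Sa$ is a derived operation whose image in $Ta$ extends to $L$. Then we freely adjoin such an extension to $\mS$, and we repeat until nothing more is needed. Apart from some extra operations which keep the algebras fibrant, this is Grothendieck's recipe for a coherator~\cite{Mal}, viewed as a cofibrant replacement as in~\cite{Gar}.
\end{const}

\begin{const}\label{const:2}
Given a monad $\mS$ on $\E$, we take its category of strict algebras and strict homomorphisms, and invert those homomorphisms which are weak equivalences in $\E$. This gives an $\infty$-category $\Alg(\mS)$ over the $\infty$-category $\E_\infty$ presented by $\E$.
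\end{const}

Call an accessible monad \emph{homotopical} if its algebras are fibrant and it preserves weak equivalences between cofibrant objects. A map of such monads is a \emph{weak equivalence} if it is one at each cofibrant object. Our main results, Theorems~\ref{thm:coherence} and~\ref{thm:absolute}, then give the following.

\begin{Thm*}
Let $\E$ be a combinatorial model category.
\begin{enumerate}[(i)]
\item If $\mS$ is a cofibrant homotopical monad on $\E$, then $\E^{\mS}$ carries the transferred model structure, and $\Alg(\mS)$ is monadic over $\E_\infty$ for a monad whose underlying functor is the left derived functor of $S$.
\item Constructions~\ref{const:1} and~\ref{const:2} induce an equivalence of $\infty$-categories
\[
\{\text{homotopical monads on }\E\}[\text{weak equivalences}^{-1}]\;\simeq\;\{\text{accessible monads on }\E_\infty\}.
\]
\end{enumerate}
\end{Thm*}

Thus every accessible monad on $\E_\infty$, together with its $\infty$-category of algebras, is presented by an ordinary monad on the \emph{given} model $\E$, and in a homotopically unique way. The same holds for any prescribed set of arities (Theorem~\ref{thm:main}). For example, finitary monads on the $\infty$-category of spaces amount to finitary monads on the ordinary category of simplicial sets which take values in Kan complexes and preserve weak equivalences.

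The difficulty is that Construction~\ref{const:1} takes no account of homotopies. The operations it adjoins are bare functions $\E(a,X)\to\E(L,X)$, and the monads met along the way need not have any homotopy theory of algebras. We get round this by adjoining operations in blocks, one for each term of a cosimplicial resolution, so that together they form a map of function complexes. The effect of such a \emph{coherent cell} on the $\infty$-category of algebras can be computed exactly. The key step is that these cells suffice to approximate any homotopical monad. This works because we ask the operations to respect faces, but not degeneracies.

Several ingredients have precedents. Monads built from cells appear, in a simplicial setting, in work of Lumsdaine and Shulman~\cite{LS}, and their algebras resemble Bourke's iterated algebraic injectives~\cite{Bou}. Lifting algebraic structure along fibrations is familiar from operads~\cite{BV,BeMo}. Petersen, Roca i Lucio and Yalin~\cite{PRY} use induction on cells to rectify coalgebras over a cofibrant operad in chain complexes over a field. Our criterion for recognising equivalences is Cisinski's~\cite{Cis}. Note that we do need a model structure on the base. Grothendieck's homotopy hypothesis, which concerns monads on globular sets and was recently proved in~\cite{OAI}, is therefore not a special case. Examples~\ref{exs}\ref{ex:contr} is its analogue over a model category.

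The paper is organised as follows. Section~\ref{sec:strict} fixes the setting and introduces cofibrant and homotopical monads. Section~\ref{sec:infty} collects what we need about monads on $\infty$-categories. In Section~\ref{sec:cells} we define coherent cells, describe their semantics, and prove the factorisation result on which the rest depends. Section~\ref{sec:coherence} deduces the coherence theorem, and shows that presentations of cofibrant monads are homotopy colimits. Section~\ref{sec:equiv} proves the equivalence of homotopy theories, and Section~\ref{sec:practice} gives examples. Section~\ref{sec:deferred} contains a proof deferred from Section~\ref{sec:cells}.

\section{Monads and presentations}\label{sec:strict}

\subsection{The setting}
We work throughout with two pieces of data:
\begin{enumerate}[(i)]
\item a combinatorial model category $\E$, with sets $I$ and $J$ of generating cofibrations and generating trivial cofibrations;
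\item a non-empty set $\A$ of cofibrant objects, the \emph{arities}, such that each $a\in\A$ is the degree $0$ term of a chosen resolution $a^\bullet$ whose terms all lie in $\A$.
\end{enumerate}
Here a \emph{resolution} is a Reedy cofibrant cosimplicial object whose structure maps are weak equivalences. Any non-empty set of cofibrant objects can be enlarged to satisfy (ii) without adding new weak homotopy types. We do not require $\A$ to be dense.

A regular cardinal $\lambda$ is \emph{suitable} if $\E$ is locally $\lambda$-presentable, and the arities and the domains and codomains of the maps in $I$ and $J$ are $\lambda$-presentable. All sufficiently large regular cardinals are suitable.

We write $\N_\infty$ for the $\infty$-categorical localisation of a model category $\N$, and $\Sp=\sSet_\infty$ for the $\infty$-category of spaces. We use the following standard facts about a combinatorial $\N$. For the first two see~\cite[\S1.3.4]{HA} and~\cite[\S7.5]{Cis}, and for the others~\cite[Chapters 15 and 16]{Hir}.
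\begin{enumerate}[(M1)]
\item $\N_\infty$ is presentable, and a map of $\N$ is inverted in it only if it is a weak equivalence. Each morphism of $\N_\infty$ into a fibrant object $X$ is equivalent over $X$ to a fibration, and dually.
\item A Quillen adjunction $F\dashv U$ induces an adjunction of $\infty$-categories. If $U$ preserves all weak equivalences, then the right adjoint is induced by $U$ itself, and the unit at a cofibrant $x$ is $x\to UFx$.
\item For a resolution $B^\bullet$, the functor $\N(B^\bullet,-)\colon\N\to\sSet$ is right Quillen, with derived functor $\Map(B^0,-)$. If $A^\bullet\to B^\bullet$ is a Reedy cofibration of resolutions and $Y\to X$ is a fibration, then
\[
\N(B^\bullet,Y)\to\N(B^\bullet,X)\times_{\N(A^\bullet,X)}\N(A^\bullet,Y)
\]
is a Kan fibration.
\item A map from $A^\bullet$ to a constant cosimplicial object $cB$ is the same as a map $A^0\to B$. Reedy factorisations are built degree by degree, so may be prescribed in degree $0$. In particular, if $A^\bullet$ is a resolution, any cofibration $A^0\to B$ extends to a Reedy cofibration of resolutions $A^\bullet\to B^\bullet$ with $B^0=B$.
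\item On forgetting codegeneracies, a Reedy (trivial) cofibration becomes a projective (trivial) cofibration of semi-cosimplicial objects, since the latching objects are unchanged.
\end{enumerate}

\subsection{Monads}
By a \emph{monad on $\E$} we always mean an accessible, unenriched monad. These form a category $\Mnd(\E)$, with initial object the identity monad $\mI$. We write $F^{\mT}\dashv U^{\mT}$ for the adjunction between $\E$ and the category of algebras $\E^{\mT}$.

For suitable $\lambda$, the $\lambda$-accessible monads are those which are nervous for the $\lambda$-presentable objects. So~\cite[Sections 5 and 6]{BG} gives the following. Each $\E^{\mT}$ is locally presentable, and for $\phi\colon\mS\to\mT$ the functor $\phi^\ast\colon\E^{\mT}\to\E^{\mS}$ has a left adjoint $\phi_!$. The category $\Mnd(\E)$ has small colimits, under which the $\lambda$-accessible monads are closed. These colimits are \emph{algebraic}: taking algebras sends them to limits of categories over $\E$. Finally, for $x,K\in\E$ there is a free monad $\fr xK$ on an operation of arity $x$ and shape $K$, characterised by
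\[
\Mnd(\E)(\fr xK,\mT)\cong\E(K,Tx).
\]
It is $\lambda$-accessible if $x$ is $\lambda$-presentable, and its algebras are objects $X$ with a function $\E(x,X)\to\E(K,X)$.

We also use that $\lambda$-filtered colimits of $\lambda$-accessible monads are computed pointwise. This holds because composition of $\lambda$-accessible endofunctors preserves such colimits in each variable.

\subsection{Cofibrant and homotopical monads}
Write $\operatorname{dom}J$ for the set of domains of maps in $J$.

\begin{Defn}
A map of monads $\mS\to\mT$ is:
\begin{itemize}
\item an \emph{$\A$-equivalence} if $Sa\to Ta$ is a weak equivalence for each $a\in\A$;
\item a \emph{trivial fibration} if $Sa\to Ta$ is a trivial fibration for each $a\in\A$, and $Sx\to Tx$ is a fibration for each $x\in\operatorname{dom}J$;
\item a \emph{cofibration} if it has the left lifting property against trivial fibrations.
\end{itemize}
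A monad $\mT$ is \emph{cofibrant} if $\mI\to\mT$ is a cofibration, and \emph{fibrant} if all of its algebras are fibrant in $\E$. It is \emph{$\A$-homotopical} if it is fibrant and preserves weak equivalences between arities.
\end{Defn}

The trivial fibrations are the maps with the right lifting property against
\begin{equation}\label{eq:gen}
\fr ai\quad(a\in\A,\ i\in I)\qquad\text{and}\qquad\fr xj\quad(x\in\operatorname{dom}J,\ j\in J).
\end{equation}
The small object argument applies to these maps. To factorise $\mS\to\mT$, we run it for $\lambda$ steps, where $\lambda$ is suitable and $\mS$ is $\lambda$-accessible. So every map is a cofibration followed by a trivial fibration, and every cofibration is a retract of a transfinite composite of pushouts of the maps~\eqref{eq:gen}. In particular, cofibrant monads are $\lambda$-accessible for every suitable $\lambda$. Taking $\mS=\mI$ gives a functorial cofibrant replacement $Q\mT\to\mT$, which is the precise form of Construction~\ref{const:1}.

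Let $\mR$ be the monad whose algebras are objects $X$ with a chosen extension of each map $x\to X$ along each $j\colon x\to y$ in $J$. It is a pushout of the coproduct of the corresponding maps $\fr xj$, and so is cofibrant.

We call $\mT$ \emph{admissible} if $\E^{\mT}$ has a model structure whose fibrations and weak equivalences are created by $U^{\mT}$. This model structure is then combinatorial, and we write $\Alg(\mT)=(\E^{\mT})_\infty$. A \emph{path object} for an algebra $X$ is a factorisation $X\to Z\to X\times X$ of the diagonal in $\E^{\mT}$, which in $\E$ is a weak equivalence followed by a fibration.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $\mT$ is fibrant if and only if $Tx$ is fibrant for each $x\in\operatorname{dom}J$, if and only if there is a map $\mR\to\mT$.
\item If $\mS\to\mT$ is a trivial fibration and $\mT$ is $\A$-homotopical, then so is $\mS$.
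\item A fibrant admissible monad preserves all weak equivalences between cofibrant objects, and so is $\A$-homotopical.
\item A fibrant monad whose algebras all have path objects is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
A map $\mR\to\mT$ is a choice of extension of $\eta_x\colon x\to Tx$ along each $j\colon x\to y$ in $J$, and it makes each $\mT$-algebra an $\mR$-algebra. This gives (i), from which (ii) follows. Part (iii) is Ken Brown's lemma applied to $F^{\mT}$.

Part (iv) is Quillen's path object argument. Let $i\colon X\to Y$ be a homomorphism with the left lifting property against fibrations. Since $X$ is fibrant, $i$ has a retraction $r$. Lifting against a path object of $Y$ gives a right homotopy between $ir$ and the identity. So $i$ is a weak equivalence, and the transfer theorem~\cite[Theorem 11.3.2]{Hir} applies.
\end{proof}

\section{Nervous monads on $\infty$-categories}\label{sec:infty}

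\subsection{Monads and right adjoints}
Let $\R$ be the full subcategory of the $\infty$-category of $\infty$-categories over $\E_\infty$ whose objects are conservative right adjoints $U_\X\colon\X\to\E_\infty$ with $\X$ presentable. We write $F_\X$ for the left adjoint and $\bT_\X$ for the induced monad, which is accessible. By conservativity, each morphism of $\R$ is accessible and preserves limits, and so is a right adjoint. Thus $\R$ is closed under small limits, by~\cite[Theorem 5.5.3.18]{HTT}.

A morphism $H\colon\X\to\Y$ of $\R$ induces a map of monads $\bT_\Y\to\bT_\X$, whose component at $a$ underlies the comparison map
\[
c_H\colon F_\Y a\to HF_\X a.
\]
If $\mT$ is admissible then $\Alg(\mT)\in\R$ by (M1) and (M2), and the endofunctor underlying its monad is the left derived functor of $T$. For a map $\phi$ of admissible monads, $c_{\phi^\ast}$ is given at each cofibrant $a$ by $\phi_a$.

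Write $\Mnd(\E_\infty)$ for the $\infty$-category of accessible monads on $\E_\infty$. We recall from~\cite[\S4.7.3]{HA} and~\cite{HM} that $\bT\mapsto(\E_\infty)^{\bT}$ is a fully faithful functor $\Mnd(\E_\infty)^\op\to\R$, with image the monadic objects, and that naturally in $\X$ we have
\begin{equation}\label{eq:structure}
\Map_\R(\X,(\E_\infty)^{\bT})\simeq\Map_{\Mnd(\E_\infty)}(\bT,\bT_\X).
\end{equation}

\begin{Defn}
A map in $\Mnd(\E_\infty)$ is an \emph{$\A$-equivalence} if it is invertible at each arity. An accessible monad $\bT$ is \emph{$\A$-nervous} if $\Map(\bT,-)$ inverts $\A$-equivalences. We write $\Mnd_\A(\E_\infty)$ for the full subcategory of such monads.

Likewise, a morphism $H$ of $\R$ is an \emph{$\A$-equivalence} if $c_H$ is invertible at each arity, and $\D\in\R$ is \emph{$\A$-nervous} if $\Map_\R(-,\D)$ inverts $\A$-equivalences.
\end{Defn}

\begin{Rk}\label{rk:HM}
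If the arities are dense in $\E_\infty$, these are the nervous monads of~\cite{HM}. Indeed, the idempotent monad--pretheory adjunction of that paper makes its nervous monads coreflective. The coreflector inverts exactly the maps that induce an equivalence of theories, and by density these are the $\A$-equivalences.
\end{Rk}

\begin{Lemma}\label{lem:nervous}
\begin{enumerate}[(i)]
\item The $\A$-nervous objects of $\R$ are closed under small limits and retracts, and any $\A$-equivalence between them is invertible.
\item Taking algebras identifies $\Mnd_\A(\E_\infty)^\op$ with the full subcategory of $\A$-nervous objects of $\R$. In particular, these objects are monadic.
\item Let $\E_\infty$ be $\mu$-presentable, with each $\mu$-compact object a retract of an arity. Then every $\mu$-accessible monad is $\A$-nervous. The converse holds if all arities are $\mu$-compact.
\end{enumerate}
\end{Lemma}

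\begin{proof}
Part (i) is formal. For (ii), it follows from~\eqref{eq:structure} that $(\E_\infty)^{\bT}$ is $\A$-nervous just when $\bT$ is. Now let $\D$ be $\A$-nervous. The comparison $K\colon\D\to(\E_\infty)^{\bT_\D}$ is an $\A$-equivalence, so there is a morphism $r$ with $rK\simeq1$. Then $KrK\simeq K$, whence $Kr\simeq1$ by~\eqref{eq:structure}. So $\D$ is monadic.

For (iii), the $\mu$-accessible endofunctors of $\E_\infty$ form a full monoidal subcategory of all endofunctors. It is coreflective, by restriction to $\mu$-compact objects followed by left Kan extension. By~\cite[\S7.3.2]{HA} this lifts to a coreflection $\bT_\mu\to\bT$ of monads. The coreflector inverts $\A$-equivalences, which gives the first claim. If all arities are $\mu$-compact then $\bT_\mu\to\bT$ is an $\A$-equivalence, and so is invertible when $\bT$ is $\A$-nervous.
\end{proof}

\subsection{Adjoining a section}
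Let $\D\in\R$, let $a$ be an arity, and let $j\colon F_\D a\to B$ be a morphism of $\D$. Consider a cospan of functors $\D\to\Sp$
\[
P'\xrightarrow{\ \simeq\ }\Map(F_\D a,-)\xleftarrow{\ j^\ast\ }\Map(B,-)
\]
whose left leg is invertible. We view it as a functor $\D\to\Fun(\Lambda^2_2,\Sp)$, and form the pullback
\begin{equation}\label{eq:Dj}
\D[j]=\D\times_{\Fun(\Lambda^2_2,\Sp)}\Fun(\Delta^2,\Sp).
\end{equation}
Up to equivalence this does not depend on $P'$. An object of $\D[j]$ is an object $X\in\D$ with a section of $j^\ast\colon\Map(B,X)\to\Map(F_\D a,X)$. Since \eqref{eq:Dj} is a pullback of right adjoints and $\D[j]\to\D$ is conservative, we have $\D[j]\in\R$.

\begin{Lemma}\label{lem:section}
Let $G\colon\X\to\D$ in $\R$. Evaluating sections at $c_G$ identifies the space of lifts of $G$ to $\D[j]$ with the space of extensions of $c_G\colon F_\D a\to GF_\X a$ along $j$. If $\D$ is $\A$-nervous, then so is $\D[j]$.
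\end{Lemma}

\begin{proof}
A lift of $G$ is a natural section of
\[
\Map(B,G-)\to\Map(F_\D a,G-)\simeq\Map(F_\X a,-),
\]
so the first claim is the Yoneda lemma. Under this identification, restriction of lifts along $H\colon\X'\to\X$ becomes composition with $Gc_H$, which is invertible if $H$ is an $\A$-equivalence. So in that case $\Map_\R(\X,\D[j])\to\Map_\R(\X',\D[j])$ is a fibrewise equivalence over $\Map_\R(\X,\D)\to\Map_\R(\X',\D)$. The second claim follows.
\end{proof}

\subsection{An approximation lemma}
We will use the following criterion twice, once in its dual form. It is a version of Cisinski's approximation theorem~\cite[\S7.6]{Cis}, and we include the short proof.

\begin{Lemma}\label{lem:approx}
Let $K\colon\X\to\Y$ be a conservative, finite-limit-preserving functor between finitely complete $\infty$-categories. If each functor $\X_{/X}\to\Y_{/KX}$ is essentially surjective, then $K$ is an equivalence.
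\end{Lemma}

\begin{proof}
Taking $X$ terminal shows that $K$ is essentially surjective. For $f\colon Z\to X$, let $\Gamma(f)$ be the space of sections of $f$. Any $\sigma\in\Gamma(Kf)$ is equivalent over $KZ$ to $Kg$ for some $g\colon W\to Z$. Then $K(fg)$ is invertible, so $fg$ is too. Thus $g$ is a map from a terminal object of $\X_{/X}$ to $f$, that is, a point of $\Gamma(f)$, and its image lies in the component of $\sigma$. So $\Gamma(f)\to\Gamma(Kf)$ is surjective on $\pi_0$ for every $f$.

The space of paths between $s,t\in\Gamma(f)$ is $\Gamma(e)$, where $e$ is the pullback of $s$ and $t$ in $\X_{/X}$, and $K$ preserves this pullback. By induction on $n$, all the maps $\Gamma(f)\to\Gamma(Kf)$ are therefore $n$-connected for every $n$. Taking $f$ to be a projection $X\times Y\to X$ shows that $K$ is fully faithful.
\end{proof}

\section{Coherent presentations}\label{sec:cells}

\subsection{Coherent cells}
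Let $\mS$ be a fibrant admissible monad. A \emph{coherent cell} on $\mS$ consists of an arity $a$ and a Reedy cofibration $j\colon F^{\mS}a^\bullet\to B^\bullet$ of resolutions in $\E^{\mS}$. We define a monad $\mS[j]$ by the following universal property. A map $\mS[j]\to\mT$ is a map $\phi\colon\mS\to\mT$ together with a map of \emph{semi}-cosimplicial $\mS$-algebras
\begin{equation}\label{eq:univ}
h\colon B^\bullet\to\phi^\ast F^{\mT}a^\bullet\qquad\text{such that}\qquad hj=\phi_{a^\bullet}.
\end{equation}

To see that $\mS[j]$ exists, note that $\phi$ and a family of maps $h^n\colon B^n\to Ta^n$ in $\E$ amount to a map out of $\mS+\sum_n\fr{a^n}{B^n}$. We require that $h^n$ be a homomorphism, that it extend $\eta_{a^n}$, and that it commute with cofaces. Each condition equates two maps $K\to Ta^n$, naturally in $\mT$, where $K$ is respectively $SB^n$, $a^n$ or $B^{n-1}$. So $\mS[j]$ is a joint coequaliser of pairs of maps out of monads $\fr{a^n}K$. In particular, it is $\lambda$-accessible whenever $\lambda$ is suitable and $\mS$ is $\lambda$-accessible.

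Since colimits of monads are algebraic, we can read off the algebras. For a simplicial set $K$, let $\|K\|$ be the free simplicial set on its underlying semi-simplicial set. The counit $\varepsilon\colon\|K\|\to K$ is a weak equivalence~\cite{RS}. For an $\mS$-algebra $X$, put
\[
PX=\E(a^\bullet,X),\qquad P'X=\|PX\|,\qquad P_BX=\E^{\mS}(B^\bullet,X).
\]
An $\mS[j]$-algebra is then an $\mS$-algebra $X$ with a map $s\colon P'X\to P_BX$ such that $j^\ast s=\varepsilon$. In other words, we have a pullback of categories
\begin{equation}\label{eq:strictpb}
\vcenter{\xymatrix@C+2em{
\E^{\mS[j]}\ar[r]\ar[d]&\sSet^{\Delta^2}\ar[d]\\
\E^{\mS}\ar[r]^-{P'\to P\leftarrow P_B}&\sSet^{\Lambda^2_2}.}}
\end{equation}
Every $\mS$-algebra is fibrant, so by (M3) all four functors preserve weak equivalences. Moreover, the bottom one induces a cospan of the kind used in~\eqref{eq:Dj}, for the morphism $j^0\colon F^{\mS}a\to B^0$.

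\begin{Defn}
Let $\mS$ be admissible. A map $\mS\to\mS'$ is an \emph{anodyne extension} if it is a pushout of a coproduct of maps $\fr xj$ from~\eqref{eq:gen}, and $\mS'$ is fibrant. It is an \emph{elementary extension} if it is either anodyne, or of the form $\mS\to\mS[j]$ for a coherent cell on a fibrant $\mS$.

A \emph{coherent complex} is the composite $\mS_0\to\mS_\alpha$ of a continuous chain $(\mS_\beta)_{\beta\leqslant\alpha}$ of elementary extensions, with $\alpha\geqslant1$.
\end{Defn}

For example, $\mS\to\mS+\mR$ is anodyne for any admissible $\mS$. In a coherent complex, each $\mS_\beta$ with $\beta\geqslant1$ is fibrant.

\begin{Lemma}\label{lem:cells}
Coherent complexes are cofibrations. The pushout of an elementary extension $\mS\to\mS'$ along a map $\phi\colon\mS\to\mT$, with $\mT$ admissible, is an elementary extension of the same kind. For a coherent cell $j$, it is $\mT\to\mT[\phi_!j]$.
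\end{Lemma}

\begin{proof}
Only the claims about coherent cells need proof. By~\eqref{eq:univ}, lifting $\mS\to\mS[j]$ against a trivial fibration $\mT\to\mT'$ means lifting $j$ against the levelwise trivial fibration $Ta^\bullet\to T'a^\bullet$ of semi-cosimplicial $\mS$-algebras. This is possible by (M5). For the pushout, $\mT$ is fibrant because $\mS$ is, and $\phi_!$ is left Quillen, so $\phi_!j$ is a coherent cell. The universal properties of the pushout and of $\mT[\phi_!j]$ agree by adjointness.
\end{proof}

\subsection{Semantics}
The next result says that coherent presentations have the expected meaning in $\E_\infty$. We defer its proof to Section~\ref{sec:deferred}.

\begin{Thm}\label{thm:semantics}
If $\mS_0\to\mS_\alpha$ is a coherent complex, then $\mS_\alpha$ is admissible. Moreover:
\begin{enumerate}[(i)]
\item for an anodyne extension, $\Alg(\mS')\to\Alg(\mS)$ is an equivalence;
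\item for a coherent cell, the functor $\Alg(\mS[j])\to\Alg(\mS)[j^0]$ induced by~\eqref{eq:strictpb} is an equivalence;
\item if $\alpha$ is a limit ordinal, then $\Alg(\mS_\alpha)\to\lim_{\beta<\alpha}\Alg(\mS_\beta)$ is an equivalence;
\item if $\mS_0=\mI$ and $X\in\E$ is fibrant, then each component of the fibre of $\Alg(\mS_\alpha)\to\E_\infty$ over $X$ contains an $\mS_\alpha$-algebra structure on $X$.
\end{enumerate}
\end{Thm}

In particular, a coherent complex can always be prolonged. Combining the theorem with Lemmas~\ref{lem:nervous}(i) and~\ref{lem:section}, we obtain by induction:

\begin{Cor}\label{cor:nervous}
If $\mS\to\mS'$ is a coherent complex and $\Alg(\mS)$ is $\A$-nervous, then so is $\Alg(\mS')$.\qed
\end{Cor}

\subsection{Factorisations}
We now show that the small object argument can be run with coherent cells in place of the maps $\fr ai$, provided that the target is $\A$-homotopical.

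\begin{Prop}\label{prop:factor}
Let $\mS$ be admissible and $\mT$ be $\A$-homotopical. Every map $\phi\colon\mS\to\mT$ factors as a coherent complex followed by a trivial fibration.
\end{Prop}

\begin{proof}
We first treat a single lifting problem. Suppose that $\mS$ is also fibrant, and consider an arity $a$, a map $i\colon K\to L$ in $I$, and maps $u\colon K\to Sa$ and $v\colon L\to Ta$ with $\phi_au=vi$. We will find a coherent cell $j$ and an extension $\mS[j]\to\mT$ of $\phi$ in which this problem has a solution. We work in $\E^{\mS}$, and regard $\mT$-algebras as $\mS$-algebras.

Let $j^0\colon F^{\mS}a\to B$ be the pushout of $F^{\mS}i$ along the homomorphism induced by $u$. It is a cofibration, and $v$ induces $h^0\colon B\to Ta$ with $h^0j^0=\phi_a$. By (M4), we can extend $j^0$ to a coherent cell $j\colon F^{\mS}a^\bullet\to B^\bullet$.

Since $\mT$ is $\A$-homotopical, the map $Ta^\bullet\to c(Ta)$ is a levelwise weak equivalence. Factor it as a Reedy trivial cofibration $w\colon Ta^\bullet\to Z^\bullet$ followed by a Reedy fibration $p$, both of them identities in degree $0$. Then $p$ is a Reedy trivial fibration, so there is a filler $k$ in
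\[
\xymatrix{
F^{\mS}a^\bullet\ar[r]^-{\phi}\ar[d]_j&Ta^\bullet\ar[r]^-w&Z^\bullet\ar[d]^p\\
B^\bullet\ar[rr]\ar@{-->}[urr]_k&&c(Ta),}
\]
where the bottom map corresponds to $h^0$. Now $Ta^\bullet$ is levelwise fibrant. So by (M5), $w$ has a retraction $r$ as a map of semi-cosimplicial objects. The semi-cosimplicial map $h=rk$ satisfies $hj=\phi_{a^\bullet}$, and is $h^0$ in degree $0$. By~\eqref{eq:univ} it determines an extension $\mS[j]\to\mT$ of $\phi$. The composite of $L\to B$ with the universal map $B\to S[j]a$ extends $u$ and lies over $v$, as required.

A lifting problem against one of the maps $\fr xj$ in~\eqref{eq:gen} is solved by the corresponding pushout, which is an anodyne extension.

For the general case, choose a suitable $\lambda$ for which $\mS$ is $\lambda$-accessible. By Lemma~\ref{lem:basic}(i) we can extend $\phi$ to $\mS+\mR$. We then perform $\lambda$ rounds. In each round, we well-order the lifting problems against the maps~\eqref{eq:gen} for the current map into $\mT$, and solve them one after another as above. We take colimits at all limit stages. By Theorem~\ref{thm:semantics}, every monad so obtained is admissible, so that the process can continue. The result is a coherent complex $\mS\to\mS'$ over $\mT$.

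All of these monads are $\lambda$-accessible, so $\mS'$ is the pointwise colimit of the results of the rounds. The domains of the maps in $I$ and $J$ are $\lambda$-presentable. Hence each lifting problem for $\mS'\to\mT$ arises after some round, and is solved in the next.
\end{proof}

\section{Coherence}\label{sec:coherence}

\subsection{The coherence theorem}
We can now prove our first main result. Its hypotheses concern only the ordinary monad $\mT$, and make no mention of coherent cells.

\begin{Thm}\label{thm:coherence}
Let $\mT$ be a cofibrant $\A$-homotopical monad on $\E$.
\begin{enumerate}[(i)]
\item $\mT$ is admissible.
\item $\Alg(\mT)\to\E_\infty$ is monadic. Its monad is $\A$-nervous, and has as underlying functor the left derived functor of $T$.
\item Every algebra structure for this monad on a fibrant object $X\in\E$ is equivalent to a strict $\mT$-algebra structure on $X$ itself.
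\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:factor}, there are a coherent complex $\mI\to\mS$ and a trivial fibration $r\colon\mS\to\mT$. Since $\mT$ is cofibrant, $r$ has a section $s$. So we have functors $r^\ast\colon\E^{\mT}\to\E^{\mS}$ and $s^\ast\colon\E^{\mS}\to\E^{\mT}$ over $\E$ with $s^\ast r^\ast=1$.

If $X$ is a $\mT$-algebra, then $r^\ast X$ has a path object since $\mS$ is admissible, and $s^\ast$ sends it to a path object for $X$. So (i) follows from Lemma~\ref{lem:basic}(iv).

Now $\Alg(\mT)$ is a retract in $\R$ of $\Alg(\mS)$. The latter is $\A$-nervous by Corollary~\ref{cor:nervous}, because $\Alg(\mI)=\E_\infty$ is terminal in $\R$. So (ii) follows from Lemma~\ref{lem:nervous}. For (iii), apply $r^\ast$, then Theorem~\ref{thm:semantics}(iv), and then $s^\ast$.
\end{proof}

By Lemma~\ref{lem:basic}(iii), the hypothesis on weak equivalences cannot be weakened: a cofibrant fibrant monad is admissible \emph{just when} it is $\A$-homotopical.

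Write $\C_0$ for the full subcategory of $\Mnd(\E)$ on the cofibrant $\A$-homotopical monads, and $\C$ for the full subcategory obtained by adding the initial monad $\mI$. Each $\mT\in\C$ is admissible and has $\A$-nervous $\Alg(\mT)$. Lemma~\ref{lem:nervous}(i) therefore gives the following, which shows that the choice of weakening in Construction~\ref{const:1} is immaterial.

\begin{Cor}\label{cor:quillen}
A map $\phi$ in $\C$ is an $\A$-equivalence if and only if $\Alg(\phi)$ is an equivalence, that is, if and only if $\phi_!\dashv\phi^\ast$ is a Quillen equivalence.\qed
\end{Cor}

\subsection{Algebraic colimits}
Presentations of monads are useful because colimits of monads are algebraic. The same is true at the level of $\infty$-categories, for pushouts along cofibrations.

\begin{Prop}\label{prop:pushout}
Let $\mS\to\mS'$ be a cofibration and $\mS\to\mT$ any map in $\C$. Their pushout $\mT'$ in $\Mnd(\E)$ lies in $\C$, and
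\[
\Alg(\mT')\simeq\Alg(\mT)\times_{\Alg(\mS)}\Alg(\mS').
\]
\end{Prop}

\begin{proof}
Suppose that $\mS'$ or $\mT$ is not in $\C_0$, so that it is $\mI$ and is not fibrant. Then $\mS$ is not fibrant either, so $\mS=\mI$, and one of the two given maps is invertible. We may thus assume that $\mS',\mT\in\C_0$.

By Proposition~\ref{prop:factor} and the retract argument, $\mS'$ is a retract under $\mS$ of a coherent complex $\mS=\mS_0\to\mS_\alpha$. Let $\mT_\beta$ be the pushout of $\mS_\beta$ along $\mS\to\mT$. By induction, using Lemma~\ref{lem:cells} and Theorem~\ref{thm:semantics}, the $\mT_\beta$ are admissible and form a coherent complex. We claim that $\Alg(\mT_\beta)$ is the pullback of $\Alg(\mS_\beta)$ along $\Alg(\mT)\to\Alg(\mS)$.

At anodyne steps and at limit ordinals, the claim follows from Theorem~\ref{thm:semantics}(i) and (iii). For a coherent cell, the square~\eqref{eq:strictpb} for $\mT_{\beta+1}$ is isomorphic to the one obtained by pasting the square for $\mS_{\beta+1}$ with the square of forgetful functors. So the claim follows from Theorem~\ref{thm:semantics}(ii) and the pasting lemma for pullbacks.

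Now $\mT'$ is cofibrant and fibrant. It is a retract of the admissible monad $\mT_\alpha$, so preserves weak equivalences between arities. Thus $\mT'\in\C_0$. Its square of $\infty$-categories is a retract of that for $\mT_\alpha$, and so is a pullback.
\end{proof}

\section{The equivalence of homotopy theories}\label{sec:equiv}

\subsection{Realising monads}
We next show that all $\A$-nervous monads on $\E_\infty$ have strict presentations. We need this in a relative form.

\begin{Prop}\label{prop:realise}
Let $\mS\in\C$, and let $H\colon\X\to\Alg(\mS)$ be a morphism of $\R$ with $\X$ being $\A$-nervous. There are a coherent complex $\mS\to\mS'$ and an equivalence $\X\simeq\Alg(\mS')$ over $\Alg(\mS)$.
\end{Prop}

\begin{proof}
Choose a suitable $\lambda>|\A|$ such that $\E_\infty$ is $\lambda$-presentable. Choose a sequence of arities $(a_\beta)_{1\leqslant\beta<\lambda}$ in which each arity occurs cofinally often. We construct a coherent complex $(\mS_\beta)_{\beta\leqslant\lambda}$ and compatible lifts $H_\beta\colon\X\to\Alg(\mS_\beta)$ of $H$.

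Put $\mS_0=\mS$ and $\mS_1=\mS+\mR$. At the first step and at limit ordinals, the lifts exist by Theorem~\ref{thm:semantics}(i) and (iii). Given $H_\beta$ with $\beta\geqslant1$, let $a=a_\beta$. By (M1), there are a cofibration $j^0\colon F^{\mS_\beta}a\to B$ and an equivalence $e\colon B\to H_\beta F_\X a$ with $ej^0\simeq c_{H_\beta}$. Extend $j^0$ to a coherent cell $j$, and put $\mS_{\beta+1}=\mS_\beta[j]$. By Theorem~\ref{thm:semantics}(ii) and Lemma~\ref{lem:section}, $e$ determines a lift $H_{\beta+1}$ of $H_\beta$.

By Corollary~\ref{cor:nervous} and Lemma~\ref{lem:nervous}(i), it remains to show that $H_\lambda$ is an $\A$-equivalence. Fix an arity $a$, and put $Z=U_\X F_\X a$. Let $g_\beta\colon S_\beta a\to Z$ be the map of $\E_\infty$ underlying $c_{H_\beta}$, and write $\iota$ for the transition maps between the $S_\beta a$. The $g_\beta$ are compatible with these, and we must show that $g_\lambda$ is invertible.

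Suppose that $a_\beta=a$, and write $V\colon\Alg(\mS_{\beta+1})\to\Alg(\mS_\beta)$ for the forgetful functor. The object $F^{\mS_{\beta+1}}a$ comes with a section of $(j^0)^\ast$. Its value at $c_V$ is a map $t\colon B\to VF^{\mS_{\beta+1}}a$ with $tj^0\simeq c_V$. The morphism $c_{H_{\beta+1}}$ commutes with the sections, and $Vc_{H_{\beta+1}}\circ c_V\simeq c_{H_\beta}$. By the choice of $H_{\beta+1}$, it follows that $Vc_{H_{\beta+1}}\circ t\simeq e$. So the map $d_\beta\colon Z\to S_{\beta+1}a$ underlying $te^{-1}$ satisfies
\begin{equation}\label{eq:diag}
g_{\beta+1}d_\beta\simeq1\qquad\text{and}\qquad d_\beta g_\beta\simeq\iota.
\end{equation}

All the $\mS_\beta$ are $\lambda$-accessible, so $S_\lambda a=\operatorname{colim}_{\beta<\lambda}S_\beta a$ in $\E$. Trivial fibrations in $\E$ are closed under $\lambda$-filtered colimits. So this colimit agrees with that of a projectively cofibrant replacement, and is therefore also a colimit in $\E_\infty$.

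Let $K\in\E_\infty$ be $\lambda$-compact, and consider $g=\Map(K,g_\lambda)$. By~\eqref{eq:diag}, $g$ has a homotopy section. Any map $f\colon S^n\to\Map(K,S_\lambda a)$, for $n\geqslant0$, factors up to homotopy through some stage $\beta$ with $a_\beta=a$. By~\eqref{eq:diag} again, $f$ is then homotopic to $(\iota d_\beta)_\ast gf$. So if $gf$ is nullhomotopic, then so is $f$. Thus $g$ is injective on $\pi_0$ and on all homotopy groups. Having a homotopy section, it is an equivalence. The $\lambda$-compact objects detect equivalences, so $g_\lambda$ is invertible.
\end{proof}

\subsection{The equivalence}
By Theorem~\ref{thm:coherence} and Lemma~\ref{lem:nervous}(ii), we may regard $\Alg$ as a functor $\C\to\Mnd_\A(\E_\infty)$.

\begin{Thm}\label{thm:main}
Let $\HH$ be the category of $\A$-homotopical monads on $\E$, or any full subcategory of it containing the cofibrant ones, and let $W$ be the class of $\A$-equivalences. The inclusion of $\C_0$ and the functor $\Alg$ induce equivalences of $\infty$-categories
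\[
\HH[W^{-1}]\xleftarrow{\ \simeq\ }\C_0[W^{-1}]\xrightarrow{\ \simeq\ }\Mnd_\A(\E_\infty).
\]
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), cofibrant replacement is a functor $Q\colon\HH\to\C_0$. The natural $\A$-equivalence $Q\mT\to\mT$ makes it inverse to the inclusion after localisation. In the same way, $\C_0[W^{-1}]\to\C[W^{-1}]$ is an equivalence. Its inverse is induced by $\mS\mapsto\mS+\mR$, and $\mS\to\mS+\mR$ is an $\A$-equivalence by Theorem~\ref{thm:semantics}(i). So it suffices to show that $\Alg\colon\C[W^{-1}]\to\Mnd_\A(\E_\infty)$ is an equivalence.

The cofibrations and $\A$-equivalences make $\C$ a category of cofibrant objects. Indeed, $\C$ has an initial object, and all of its objects are cofibrant. By Proposition~\ref{prop:pushout}, it has pushouts along cofibrations. By the same result and Corollary~\ref{cor:quillen}, cofibrations which are $\A$-equivalences are stable under pushout. A map with codomain in $\C_0$ factors in $\C$ as a cofibration followed by a trivial fibration, by Lemma~\ref{lem:basic}(ii), and the only other map is the identity of $\mI$.

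We now use three facts about such categories, from~\cite[\S7.2 and Proposition 7.5.6]{Cis}. First, $\C[W^{-1}]$ has finite colimits. Second, each of its morphisms is equivalent to the image of a morphism of $\C$. Third, consider a functor from $\C$ to a finitely cocomplete $\infty$-category which inverts $W$, and preserves the initial object and pushouts along cofibrations; then the induced functor on $\C[W^{-1}]$ preserves finite colimits.

It follows that our functor preserves finite colimits, by Proposition~\ref{prop:pushout}, and is conservative, by Corollary~\ref{cor:quillen}. It is essentially surjective on each coslice by Proposition~\ref{prop:realise}, since the monad $\mS'$ found there is cofibrant, fibrant and admissible, and so lies in $\C_0$. The dual of Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\begin{Cor}\label{cor:theories}
Suppose that $\A$ contains $\operatorname{dom}J$, and is dense in both $\E$ and $\E_\infty$. Take the category of those $\A$-theories of~\cite{BG} whose monads are $\A$-homotopical, and invert the $\A$-equivalences. The result is the $\infty$-category of $\A$-theories of~\cite{HM}.
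\end{Cor}

\begin{proof}
The maps~\eqref{eq:gen} now go between free monads on $\A$-signatures. So by~\cite[Theorem 38]{BG}, all cofibrant monads are $\A$-nervous in the sense of that paper. Apply Theorem~\ref{thm:main}, with $\HH$ the category of monads which are $\A$-homotopical and $\A$-nervous in this sense. Then use Remark~\ref{rk:HM} and the two monad--theory equivalences.
\end{proof}

\subsection{Unbounded arities}
Finally we let the arities grow. The terms \emph{homotopical} and \emph{weak equivalence} are used as in the introduction.

\begin{Thm}\label{thm:absolute}
The localisation of the category of homotopical monads on $\E$ at the weak equivalences is equivalent to $\Mnd(\E_\infty)$. Under this equivalence, the monad corresponding to $\mT$ has as underlying functor the left derived functor of $T$. Its algebras are presented by the transferred model structure on $\E^{Q\mT}$, where $Q\mT$ is the cofibrant replacement for a large enough set of arities.
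\end{Thm}

\begin{proof}
By~\cite[\S7]{Dug}, $\E$ has accessible functorial factorisations, and its weak equivalences are closed under sufficiently filtered colimits. So there is an accessible cofibrant replacement functor $X\mapsto\tilde X$. There is also an accessible functor $X\mapsto X^\bullet$, with $X^0=X$, which gives a resolution when $X$ is cofibrant.

By the uniformisation theorem~\cite[2.19]{AR}, there are arbitrarily large regular $\lambda$ with the following properties. The category $\E$ is locally $\lambda$-presentable, the maps in $I$ and $J$ go between $\lambda$-presentable objects, and weak equivalences are closed under $\lambda$-filtered colimits. Moreover, $X\mapsto\tilde X$ and each $X\mapsto X^n$ preserve $\lambda$-filtered colimits and $\lambda$-presentable objects. We consider only such $\lambda$.

The $\lambda$-presentable cofibrant objects then give, up to isomorphism, a set of arities $\A_\lambda$ for which $\lambda$ is suitable. Each cofibrant $X$ is a retract of $\tilde X$, which is a $\lambda$-filtered colimit of objects of $\A_\lambda$. So a map of $\lambda$-accessible monads is an $\A_\lambda$-equivalence just when it is a weak equivalence.

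Let $\HH_\lambda$ be the category of $\lambda$-accessible homotopical monads, and $\C_\lambda$ that of $\A_\lambda$-homotopical monads which are cofibrant with respect to $\A_\lambda$. We have $\C_\lambda\subseteq\HH_\lambda$ by Theorem~\ref{thm:coherence}(i) and Lemma~\ref{lem:basic}(iii). So Theorem~\ref{thm:main} gives equivalences
\[
\HH_\lambda[W^{-1}]\xleftarrow{\ \simeq\ }\C_\lambda[W^{-1}]\xrightarrow{\ \simeq\ }\Mnd_{\A_\lambda}(\E_\infty),
\]
where $W$ is the class of weak equivalences. The categories $\HH_\lambda$, $\C_\lambda$ and $\Mnd_{\A_\lambda}(\E_\infty)$ increase with $\lambda$, and both functors commute with the inclusions. We pass to the union over $\lambda$, which commutes with localisation. The union of the $\HH_\lambda$ is the category of all homotopical monads. The union on the right is $\Mnd(\E_\infty)$ by Lemma~\ref{lem:nervous}(iii), since for any $\mu$, some $\A_\lambda$ represents all the $\mu$-compact objects of $\E_\infty$. The remaining claims are Theorem~\ref{thm:coherence} applied to $Q\mT$.
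\end{proof}

\section{The equivalence in practice}\label{sec:practice}

\begin{Exs}\label{exs}\hfill
\begin{enumerate}[(i)]
\item Give a locally presentable category $\E$ the model structure whose weak equivalences are the isomorphisms, and let $\A$ be dense. Every monad is then $\A$-homotopical. Theorem~\ref{thm:main} says that the $\A$-nervous monads are obtained from all accessible monads by inverting $\A$-equivalences, as one also sees from the coreflection of~\cite{BG}.

\item Let $\E=\sSet$, with $\A$ the finite simplicial sets and $a^\bullet=a\times\Delta^\bullet$. Here $\omega$ is suitable, and by Lemma~\ref{lem:nervous}(iii) the $\A$-nervous monads on $\Sp$ are the finitary ones. So the $\infty$-category of finitary monads on $\Sp$ is the localisation, at the pointwise weak equivalences, of the category of finitary monads on $\sSet$ which take values in Kan complexes and preserve weak equivalences. Corollary~\ref{cor:theories} also applies. The monads here need not preserve geometric realisations, and so need not come from finite product theories.

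\item Let $\E$ be the category of chain complexes over a ring $k$, with the projective model structure, and let $\A$ consist of the bounded complexes of finitely generated free modules. We find that each monad on the derived $\infty$-category of $k$ which preserves filtered colimits is presented, with its algebras, by a finitary monad on chain complexes. Examples are the monads for partition Lie algebras~\cite{BrM}, for which explicit models of a different kind were built in~\cite{BCN}.

\item No compatibility between the structure and the chosen model is needed. For instance, $E_\infty$-ring spectra are accessibly monadic over spectra. So they are presented by the strict algebras for a monad on sequential spectra, although that model has no symmetric monoidal smash product. More generally, by Theorem~\ref{thm:absolute}, Quillen equivalent combinatorial model categories have equivalent homotopy theories of monads.

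\item\label{ex:contr} Call a fibrant monad $\mT$ \emph{contractible} if $a\to Ta$ is a weak equivalence for each arity $a$. A cofibrant contractible monad is the analogue over $\E$ of a coherator. It is $\A$-homotopical, so by Theorem~\ref{thm:coherence} and Corollary~\ref{cor:quillen}, its algebras form a model category Quillen equivalent to $\E$. This holds however its operations are chosen. The case $\mT=\mR$ gives the algebraically fibrant objects of Nikolaus~\cite{Nik}.

\item Let $F\dashv U\colon\N\to\E$ be a Quillen adjunction of combinatorial model categories, with every object of $\N$ fibrant. The monad $UF$ is homotopical. Let $\mT\to UF$ be its cofibrant replacement, as in Theorem~\ref{thm:absolute}. The right Quillen functor $\N\to\E^{\mT}$ induces an equivalence between the derived monads on $\E_\infty$. So $\E^{\mT}$ presents the algebras for the derived monad of $F\dashv U$. In particular, $\N\to\E^{\mT}$ is a Quillen equivalence just when $\N_\infty\to\E_\infty$ is monadic.
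\end{enumerate}
\end{Exs}

\section{Deferred proofs}\label{sec:deferred}

It remains to prove Theorem~\ref{thm:semantics}. The proof uses nothing that follows that theorem. Throughout, $\mS\to\mS'$ is a map of monads with $\mS$ admissible and $\mS'$ fibrant, and $V\colon\E^{\mS'}\to\E^{\mS}$ is the forgetful functor.

An algebra for an anodyne extension can be described as follows. We are given a family of maps $j_k\colon K_k\to L_k$ in $J$ and $u_k\colon K_k\to Sx_k$. An $\mS'$-algebra is an $\mS$-algebra $X$ with, for each $k$ and each $f\colon x_k\to X$, a chosen extension along $j_k$ of the composite of $u_k$ with the induced homomorphism $Sx_k\to X$. We call this the \emph{filler} for $f$.

\subsection{Path objects}
Say that $\mS\to\mS'$ \emph{lifts path objects} if, for each $\mS'$-algebra $X$, every path object for $VX$ underlies a path object for $X$. Since $VX$ does have a path object, this implies that $\mS'$ is admissible, by Lemma~\ref{lem:basic}(iv).

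\begin{Lemma}\label{lem:paths}
Coherent complexes lift path objects.
\end{Lemma}

\begin{proof}
Colimits of monads are algebraic, so we may lift a path object one step at a time, and it suffices to treat an elementary extension. Let $X$ be an $\mS'$-algebra, and let $\delta\colon VX\to Z$ and $p\colon Z\to VX\times VX$ form a path object. Note that $\delta$ is a split monomorphism.

Suppose that the extension is anodyne, and let $f\colon x_k\to Z$. If $f=\delta g$, we take its filler to be the composite of $\delta$ with the filler for $g$. Otherwise, we lift the filler for $pf$ through the fibration $p$. Both $\delta$ and $p$ then preserve fillers.

Now let $\mS'=\mS[j]$, and write $s$ for the structure maps of $X$ and of $X\times X$. Consider the commutative square
\[
\xymatrix@C+3em{
P'X\ar[r]^-{P_B\delta\circ s}\ar[d]_{P'\delta}&P_BZ\ar[d]\\
P'Z\ar[r]^-{(s\circ P'p,\ \varepsilon)}&P_B(X\times X)\times_{P(X\times X)}PZ.}
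\]
The left side is a split monomorphism and a weak equivalence, and the right side is a Kan fibration by (M3). A diagonal filler is an $\mS[j]$-algebra structure on $Z$ for which $\delta$ and $p$ are homomorphisms.
\end{proof}

This proves the first claim of Theorem~\ref{thm:semantics}.

\subsection{Strict lifts}
Suppose now that $\mS'$ is admissible, and that we are given a factorisation in $\R$
\[
\Alg(\mS')\xrightarrow{\ K\ }\D\longrightarrow\Alg(\mS)
\]
of the forgetful functor. Let $X$ be an $\mS'$-algebra, and $q\colon Y\to VX$ a fibration of $\mS$-algebras. Write $\Sigma(q)$ for the set of $\mS'$-algebra structures on $Y$ which extend its $\mS$-algebra structure and make $q$ a homomorphism. This is the fibre over $q$ of the discrete isofibration $\E^{\mS'}/X\to\E^{\mS}/VX$. Write $L(q)$ for the fibre over $q$ of
\[
\D_{/KX}\to\Alg(\mS)_{/VX},
\]
which is a space by conservativity. Localisation and $K$ induce a map $\Sigma(q)\to L(q)$. We say that $K$ \emph{has strict lifts} if this map is surjective on $\pi_0$ for all $X$ and $q$.

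\begin{Lemma}\label{lem:strict}
If $K$ has strict lifts, then it is an equivalence.
\end{Lemma}

\begin{proof}
Being a morphism of $\R$, the functor $K$ is conservative and preserves limits. Each $VX$ is fibrant. So by (M1), any object of $\D_{/KX}$ lies, up to equivalence, over some fibration $q$, and hence is equivalent to the image of an element of $\Sigma(q)$. Now apply Lemma~\ref{lem:approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semantics}]
For (i), take $\D=\Alg(\mS)$. Then $L(q)$ is contractible. The set $\Sigma(q)$ is non-empty, since for each $f\colon x_k\to Y$ we can lift the filler for $qf$ through the fibration $q$. So $K$ has strict lifts, and Lemma~\ref{lem:strict} applies.

For (ii), take $\D=\Alg(\mS)[j^0]$, and let $s$ be the structure map of $X$. Put $M=P_BX\times_{PX}PY$, and consider the lifting problem of simplicial sets
\begin{equation}\label{eq:lift}
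\vcenter{\xymatrix@C+3em{
&P_BY\ar[d]\\
P'Y\ar[r]_-{(s\circ P'q,\ \varepsilon)}\ar@{-->}[ur]&M.}}
\end{equation}
By~\eqref{eq:strictpb}, $\Sigma(q)$ is its set of solutions. On the other side, slices commute with the pullback~\eqref{eq:Dj}. So $L(q)$ is the space of ways of extending the map of cospans induced by $q$ to a map of triangles in $\Sp$, with codomain the triangle given by $s$. Such an extension is a lift of $P'q\to Pq$ through $P_Bq\to Pq$ in $\Fun(\Delta^1,\Sp)$, with prescribed codomain component $s$. By the formula for mapping spaces in an arrow category, $L(q)$ is therefore the fibre of
\[
\Map(P'Y,P_BY)\to\Map(P'Y,P_BX)\times_{\Map(P'Y,PX)}\Map(P'Y,PY)
\]
over $(s\circ P'q,\varepsilon)$. This description is natural in the ambient $\infty$-category, so is compatible with that of $\Sigma(q)$ under $\sSet\to\Sp$.

By (M3), $P_BX\to PX$ is a Kan fibration of Kan complexes, so $M$ is a homotopy pullback. Thus $L(q)$ is the space of solutions of~\eqref{eq:lift} in $\Sp$, and $\Sigma(q)\to L(q)$ is the evident map. It is surjective on $\pi_0$ because $P_BY\to M$ is a Kan fibration, again by (M3). So $K$ has strict lifts, and is an equivalence.

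In both cases $K$ is an equivalence with strict lifts. It follows that, for any elementary extension $\mS\to\mS'$,
\begin{equation}\label{eq:step}
\text{the identity functor of }\Alg(\mS')\text{ has strict lifts over }\Alg(\mS).
\end{equation}

We prove (iii) by induction on $\alpha$. Take $\D=\lim_{\beta<\alpha}\Alg(\mS_\beta)$. Let $X$ be an $\mS_\alpha$-algebra, $q$ a fibration of $\mS_0$-algebras into it, and $\ell\in L(q)$. For $\beta<\alpha$, let $\Sigma_\beta\to L_\beta$ be the map $\Sigma(q)\to L(q)$ formed using $\mS_0\to\mS_\beta$ and the identity of $\Alg(\mS_\beta)$. These maps form a map of towers, with limit $\Sigma(q)\to L(q)$. The tower $(\Sigma_\beta)$ is continuous at limit ordinals because colimits of monads are algebraic, and $(L_\beta)$ is so by the inductive hypothesis.

Let $\Phi_\beta$ be the homotopy fibre of $\Sigma_\beta\to L_\beta$ over the image of $\ell$. Then $(\Phi_\beta)$ is a continuous tower of spaces with $\Phi_0$ contractible. A point of $\Phi_\beta$ includes a lift $q_\beta\in\Sigma_\beta$ of $q$, which is a fibration of $\mS_\beta$-algebras. The fibre of $\Phi_{\beta+1}\to\Phi_\beta$ over this point is a homotopy fibre of the map $\Sigma(q_\beta)\to L(q_\beta)$ formed using $\mS_\beta\to\mS_{\beta+1}$. It is non-empty by~\eqref{eq:step}.

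So $(\Phi_\beta)$ can be modelled by a tower of surjective Kan fibrations, whose maps to the limits of the earlier terms at limit ordinals are trivial fibrations. Hence $\lim_{\beta<\alpha}\Phi_\beta$ is non-empty. This limit is the homotopy fibre of $\Sigma(q)\to L(q)$ over $\ell$. Thus $K$ has strict lifts, and is an equivalence.

Finally, now that (iii) is known, the same argument with the tower $(\Phi_\beta)_{\beta\leqslant\alpha}$ applies to any coherent complex. It shows that the identity of $\Alg(\mS_\alpha)$ has strict lifts over $\Alg(\mS_0)$. Taking $\mS_0=\mI$, and $q$ the map from a fibrant object to the terminal algebra, gives (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc Ad\'amek, J., and Rosick\'y, J.} {\em Locally presentable and accessible categories}. Cambridge University Press, 1994.

\bibitem{Bad} {\sc Badzioch, B.} Algebraic theories in homotopy theory. {\em Annals of Mathematics 155} (2002), 895--913.

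\bibitem{BeMo} {\sc Berger, C., and Moerdijk, I.} Resolution of coloured operads and rectification of homotopy algebras. {\em Contemporary Mathematics 431} (2007), 31--58.

\bibitem{Ber} {\sc Bergner, J.~E.} Rigidification of algebras over multi-sorted theories. {\em Algebraic and Geometric Topology 6} (2006), 1925--1955.

\bibitem{BKP} {\sc Blackwell, R., Kelly, G.~M., and Power, A.~J.} Two-dimensional monad theory. {\em Journal of Pure and Applied Algebra 59} (1989), 1--41.

\bibitem{BV} {\sc Boardman, J.~M., and Vogt, R.~M.} {\em Homotopy invariant algebraic structures on topological spaces}, vol.~347 of Lecture Notes in Mathematics. Springer, 1973.

\bibitem{Bou} {\sc Bourke, J.} Iterated algebraic injectivity and the faithfulness conjecture. {\em Higher Structures 4} (2020), 183--210.

\bibitem{BG} {\sc Bourke, J., and Garner, R.} Monads and theories. {\em Advances in Mathematics 351} (2019), 1024--1071. arXiv:1805.04346.

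\bibitem{BCN} {\sc Brantner, L., Campos, R., and Nuiten, J.} PD operads and explicit partition Lie algebras. arXiv:2104.03870.

\bibitem{BrM} {\sc Brantner, L., and Mathew, A.} Deformation theory and partition Lie algebras. arXiv:1904.07352.

\bibitem{Cis} {\sc Cisinski, D.-C.} {\em Higher categories and homotopical algebra}. Cambridge University Press, 2019.

\bibitem{Dug} {\sc Dugger, D.} Combinatorial model categories have presentations. {\em Advances in Mathematics 164} (2001), 177--201.

\bibitem{Gar} {\sc Garner, R.} A homotopy-theoretic universal property of Leinster's operad for weak $\omega$-categories. {\em Mathematical Proceedings of the Cambridge Philosophical Society 147} (2009), 615--628.

\bibitem{HM} {\sc Henry, S., and Meadows, N.~J.} Higher theories and monads. arXiv:2106.02706.

\bibitem{Hir} {\sc Hirschhorn, P.~S.} {\em Model categories and their localizations}. American Mathematical Society, 2003.

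\bibitem{Lack} {\sc Lack, S.} Homotopy-theoretic aspects of $2$-monads. {\em Journal of Homotopy and Related Structures 2} (2007), 229--260.

\bibitem{LS} {\sc Lumsdaine, P.~L., and Shulman, M.} Semantics of higher inductive types. {\em Mathematical Proceedings of the Cambridge Philosophical Society 169} (2020), 159--208.

\bibitem{HTT} {\sc Lurie, J.} {\em Higher topos theory}. Princeton University Press, 2009.

\bibitem{HA} {\sc Lurie, J.} {\em Higher algebra}. Available from the author's website, 2017.

\bibitem{Mal} {\sc Maltsiniotis, G.} Grothendieck $\infty$-groupoids, and still another definition of $\infty$-categories. arXiv:1009.2331.

\bibitem{Nik} {\sc Nikolaus, T.} Algebraic models for higher categories. {\em Indagationes Mathematicae 21} (2011), 52--75.

\bibitem{OAI} {\sc OpenAI.} The Grothendieck homotopy hypothesis via elementary expansions. Preprint, github.com/openai/math, 2026.

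\bibitem{PS} {\sc Pavlov, D., and Scholbach, J.} Admissibility and rectification of colored symmetric operads. {\em Journal of Topology 11} (2018), 559--601.

\bibitem{PRY} {\sc Petersen, D., Roca i Lucio, V., and Yalin, S.} Point-set models for homotopy coherent coalgebras. arXiv:2601.03101.

\bibitem{Rezk} {\sc Rezk, C.} Every homotopy theory of simplicial algebras admits a proper model. {\em Topology and its Applications 119} (2002), 65--94.

\bibitem{Ros} {\sc Rosick\'y, J.} Rigidification of algebras over essentially algebraic theories. {\em Applied Categorical Structures 23} (2015), 159--175.

\bibitem{RS} {\sc Rourke, C.~P., and Sanderson, B.~J.} $\Delta$-sets I: homotopy theory. {\em Quarterly Journal of Mathematics 22} (1971), 321--338.

\bibitem{Shu} {\sc Shulman, M.} Not every pseudoalgebra is equivalent to a strict one. {\em Advances in Mathematics 229} (2012), 2024--2041.

\end{thebibliography}

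\end{document}
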